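\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ddb}{\ii\partial\bar\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\arccot}{\operatorname{arccot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{The Calabi problem for complexified K\"ahler classes}
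\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Semi-flat mirror symmetry suggests extending Yau's theorem from K\"ahler forms to complexified K\"ahler forms. We determine the manifolds on which this extension holds. It holds for all volume forms exactly when $h^{1,1}=1$, and for the Ricci-flat volume form of a Calabi-Yau manifold exactly when all harmonic $(1,1)$-forms are parallel. On a generic K3 surface it fails even for primitive $B$-fields which are arbitrarily small compared with the K\"ahler class. We also prove that, on a compact Ricci-flat K\"ahler manifold, closed $(1,1)$-forms with constant eigenvalues are parallel.
\end{abstract}

\section{Motivation and results}

Throughout, $X$ is a compact connected K\"ahler manifold of dimension $n\geq 2$, and $dV$ is a smooth positive volume form of total mass one. By Yau's theorem \cite{Yau78}, each K\"ahler class $\kappa$ contains a unique K\"ahler form $\omega_\kappa$ such that
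\begin{equation*}
\omega_\kappa^n=(\kappa^n)\,dV .
\end{equation*}
Mirror symmetry enlarges the K\"ahler cone to the set of \emph{complexified K\"ahler classes} $\ii\kappa+\beta$, with $\kappa$ K\"ahler and $\beta\in H^{1,1}(X,\R)$ arbitrary. Such a class is represented by \emph{complexified K\"ahler forms} $\omega^{\C}=\ii\omega+B$, where $\omega\in\kappa$ is a K\"ahler form and the \emph{$B$-field} $B\in\beta$ is a smooth, closed, real $(1,1)$-form.

\begin{definition}
The \emph{complexified Calabi equation} for a complexified K\"ahler form is
\begin{equation}\label{main}
(\omega^{\C})^n=c\,dV,\qquad c=[\omega^{\C}]^n\in\C .
\end{equation}
\end{definition}

When $c_1(X)=0$ in $H^2(X,\R)$ we call $X$ \emph{Calabi-Yau}. There is then a unique choice of $dV$, the \emph{Ricci-flat volume form}, for which the metrics $\omega_\kappa$ are Ricci-flat. The analogue of the Calabi conjecture for \eqref{main} comes in two versions.

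\begin{question}\label{Q}
For which $X$ does every complexified K\"ahler class contain a solution of \eqref{main},
\begin{enumerate}
\item[(a)] for every volume form $dV$?
\item[(b)] for the Ricci-flat volume form, when $X$ is Calabi-Yau?
\end{enumerate}
\end{question}

This paper answers both. The present Section explains where the equation comes from and how we approach it; the main statements are in \ref{ResultsSec}.

\subsection{Mirror symmetry}

Equation \eqref{main} appears in Leung's work on semi-flat mirror symmetry with a $B$-field \cite{Leung}. There it becomes a Monge-Amp\`ere equation $\det(\phi_{jk}+\ii\eta_{jk})=\text{const}$ for a complex-valued potential on an affine manifold.

On a compact Calabi-Yau manifold, the customary representative of $\ii\kappa+\beta$ is instead $\ii\omega_\kappa+H_\kappa(\beta)$. Here and below,
\begin{equation*}
H_\kappa(\beta)=\text{the $\omega_\kappa$-harmonic representative of }\beta,
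\end{equation*}
that is, the closed real $(1,1)$-form in $\beta$ whose trace with respect to $\omega_\kappa$ is constant. The advantage of \eqref{main} is that its solutions vary \emph{holomorphically} with the class (Lemma \ref{openness}), as one expects of objects mirror to complex structures. We know of no earlier treatment of the global existence problem for \eqref{main} on compact manifolds.

\subsection{Deformed Hermitian Yang-Mills connections}\label{dHYMSec}

Our method comes from the work of Scarpa and Stoppa \cite{ScarpaStoppa} on a different equation, $s(\omega)+\gamma\,(\omega^{\C})^n/\omega^n=\text{const}$, involving the scalar curvature. They split the complex density $(\omega^{\C})^n/\omega^n$ into a phase and a radius. Constancy of the phase gives them an elementary pointwise bound on the pair $(\omega,B)$, and this bound controls the remaining real equation. We apply the same idea to \eqref{main}.

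Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $B$ with respect to $\omega$. Then
\begin{equation*}
\frac{(\omega^{\C})^n}{\omega^n}=re^{\ii\Theta},\qquad r=\prod_j\sqrt{1+\lambda_j^2},\qquad \Theta=\sum_j\arccot\lambda_j,
\end{equation*}
where $\arccot$ takes values in $(0,\pi)$. Since $\Theta$ is continuous and $X$ is connected, \eqref{main} is equivalent to the system
\begin{equation}\label{system}
\begin{cases}
\Theta=\text{const},\\
r\,\omega^n=|c|\,dV .
\end{cases}
\end{equation}
The first line is the deformed Hermitian Yang-Mills (dHYM) equation \cite{LYZ,JacobYau}. It has well known numerical obstructions, coming from $X$ and its subvarieties \cite{JacobYau,GaoChen}. These already rule out solutions in some classes, for example on surfaces with a curve of negative self-intersection. But they do not answer Question \ref{Q}: on a K3 surface without curves the dHYM equation is always solvable, while \eqref{main}, as we will see, is not.

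\subsection{Large volume and small radius limits}

For fixed $\kappa,\beta$ and large $k$, the class $\ii k\kappa+\beta$ always contains a solution $\ii\omega_k+B_k$, with
\begin{equation*}
k^{-1}\omega_k\to\omega_\kappa,\qquad B_k\to H_\kappa(\beta).
\end{equation*}
This is an immediate consequence of Lemma \ref{openness}. Thus \eqref{main} is a deformation of the customary equations, and it is unobstructed in the large volume limit.

The new obstruction appears in the opposite regime, called the small radius limit in \cite{SchlitzerStoppa}.

\begin{prop}\label{smallRadius}
Let $\kappa_0,\beta_0$ be K\"ahler classes. For all $(\kappa,\beta)$ close to $(\kappa_0,\beta_0)$ and all sufficiently small $t>0$, the class $\ii t\kappa+\beta$ contains
\begin{enumerate}
\item[(i)] exactly one solution of \eqref{main}, if $H_{\beta_0}(\kappa_0)$ is positive definite everywhere;
\item[(ii)] no solution, if $H_{\beta_0}(\kappa_0)$ has a negative eigenvalue at some point.
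\end{enumerate}
\end{prop}

This is proved in Section \ref{SmallRadiusSec}. The form $H_\beta(\kappa)$ is the derivative of $\omega_\beta$ in the direction $\kappa$. So solvability in all classes forces Yau's solution to be a \emph{monotone} function of its class. Most of our work goes into understanding this property.

\subsection{Main results}\label{ResultsSec}

Part (a) of Question \ref{Q} has the following answer.

\begin{thm}\label{ThmA}
Equation \eqref{main} is solvable in every complexified K\"ahler class, for every volume form, if and only if $h^{1,1}(X)=1$.
\end{thm}

\begin{exm}
Special volume forms may behave better. On a flag manifold with its invariant volume form, averaging a complexified K\"ahler form over the compact group gives a solution in every class, whatever the value of $h^{1,1}$.
\end{exm}

Our main theorem answers part (b). It shows that Calabi-Yau manifolds provide no examples beyond the obvious ones.

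\begin{thm}\label{ThmB}
Let $X$ be Calabi-Yau, with its Ricci-flat volume form. The following are equivalent.
\begin{enumerate}
\item Equation \eqref{main} is solvable in every complexified K\"ahler class.
\item $H_\kappa(\beta)>0$ for all K\"ahler classes $\kappa,\beta$.
\item $\omega_{\kappa+\beta}=\omega_\kappa+\omega_\beta$ for all K\"ahler classes $\kappa,\beta$.
\item For one (equivalently, every) Ricci-flat K\"ahler metric, all harmonic $(1,1)$-forms are parallel.
\end{enumerate}
When they fail, there is a nonempty open set of complexified K\"ahler classes containing no solution. In particular, if the holonomy group is $SU(n)$ or $Sp(n/2)$, this happens precisely when $h^{1,1}(X)\geq 2$.
\end{thm}

Theorem \ref{ThmA} is proved in Section \ref{NefSec}, where we show that monotonicity attaches a foliation to each class on the boundary of the K\"ahler cone. Theorem \ref{ThmB} is proved in Section \ref{RigiditySec}, by showing that on a Ricci-flat manifold these foliations are parallel. The same rigidity argument has a consequence which does not involve $B$-fields.

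\begin{cor}\label{CorEigen}
On a compact Ricci-flat K\"ahler manifold, a closed real $(1,1)$-form with constant eigenvalues is parallel. Hence, if the holonomy group is $SU(n)$ or $Sp(n/2)$ and $h^{1,1}\geq2$, there is a harmonic $(1,1)$-form whose top power is not harmonic.
\end{cor}

\begin{rmk}
The closest earlier work is that of Huybrechts \cite{Huybrechts}. He studied the harmonicity of top powers, which is closely tied to condition 3 of Theorem \ref{ThmB}. He related its failure to the shape of the K\"ahler cone and to rational curves, and treated K3 surfaces and hyperk\"ahler manifolds in detail. Our results apply to all Calabi-Yau manifolds, with no hypothesis on the K\"ahler cone. For forms with two distinct eigenvalues, the first claim of Corollary \ref{CorEigen} also follows from Sekigawa's theorem on almost K\"ahler Einstein metrics \cite{Sekigawa}.
\end{rmk}

In Proposition \ref{smallRadius} the $B$-field is large compared with $\omega$. On K3 surfaces we can also find an obstruction for small $B$-fields. We take $\kappa\cdot\beta=0$, so that the dHYM equation only says that $B$ is $\omega$-harmonic, and is solvable for every $\omega$.

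\begin{thm}\label{ThmK3}
Let $X$ be a K3 surface without $(-2)$-curves, and let $\Omega$ be a holomorphic $2$-form with $dV=(\Rea\Omega)^2$. Put
\begin{equation*}
a(X)=\inf\{|\delta\cdot[\Omega]| : \delta\in H^2(X,\Z),\ \delta^2=-2\}.
\end{equation*}
For every $y$ in the range
\begin{equation*}
\frac{\pi}{2}\,\frac{a(X)}{\sqrt{a(X)^2+2}}<y<\frac{\pi}{2}
\end{equation*}
there is a complexified K\"ahler class $\ii\kappa+\beta$, with $\kappa\cdot\beta=0$ and $-\beta^2<\tan^2(y)\,\kappa^2$, which contains no solution of \eqref{main}. For a residual set of periods, $X$ contains no curves and $a(X)=0$.
\end{thm}

The proof is in Section \ref{K3Sec}. It uses the fact that, on any K\"ahler surface, each class contains at most one solution (Lemma \ref{uniqueness}).

\subsection{Further questions}

We do not determine the full set of solvable classes on a given manifold. Two more specific points also remain open.

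\begin{question}
For $n\geq3$, can a complexified K\"ahler class contain two solutions of \eqref{main}?
\end{question}

The classes in Proposition \ref{smallRadius} (ii) do contain closed forms $\ii\omega+B$ with the prescribed top power; for these, $B$ is positive but $\omega$ is not. One might therefore relax the problem, and ask only that at each point \emph{some complex multiple} of $\omega^{\C}$ has positive imaginary part. The classes in Theorem \ref{ThmK3} have no solution even in this weaker sense (Remark \ref{rotation}).

\begin{question}
For $n\geq 3$, on which Calabi-Yau manifolds is the relaxed problem solvable in every complexified K\"ahler class?
\end{question}

\section{Uniqueness and openness}\label{OpenSec}

This Section collects the basic properties of the equation. It is convenient to consider
\begin{equation}\label{Zeq}
Z^n=[Z]^n\,dV
\end{equation}
for an arbitrary closed complex $(1,1)$-form $Z$. Solutions of \eqref{Zeq} are preserved by conjugation and by multiplication by complex constants. In particular, $\ii\omega+B$ solves \eqref{main} if and only if $\omega+\ii B$ solves \eqref{Zeq}.

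Suppose $Z=P+\ii Q$, with $P,Q$ real and $P>0$. At a point, choose a $P$-unitary coframe which diagonalises $Q$, with eigenvalues $\mu_j$. For a $(1,0)$-covector $\xi$ with components $\xi_j$, we have
\begin{equation}\label{symbol}
n\,\ii\xi\wedge\bar\xi\wedge Z^{n-1}
=\sum_j|\xi_j|^2\prod_{k\neq j}(1+\ii\mu_k)\,P^n
=\sum_j\frac{|\xi_j|^2}{1+\ii\mu_j}\,Z^n .
\end{equation}
For a complex $(n-1,n-1)$-form $\Xi$, write $\Rea\Xi>0$ if $\ii\xi\wedge\bar\xi\wedge\Rea\Xi>0$ for all $\xi\neq0$. If $\Xi$ is closed and $u$ is a complex function, Stokes' theorem gives
\begin{equation*}
\int_X\bar u\,\ddb u\wedge\Xi=-\int_X\ii\,\partial u\wedge\overline{\partial u}\wedge\Xi .
\end{equation*}
Taking real parts, and recalling that antiholomorphic functions on $X$ are constant, we find
\begin{equation}\label{kernel}
d\Xi=0,\quad \Rea\Xi>0,\quad \ddb u\wedge\Xi=0\quad\Longrightarrow\quad u\text{ is constant}.
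\end{equation}

\begin{definition}
The form $Z=P+\ii Q$ is \emph{sectorial} if $P>0$ and $|\arctan\mu_j|<\frac{\pi}{2(n-1)}$ for all $j$, at every point.
\end{definition}

For $n=2$ this just means $P>0$. For $n\geq 3$ it means $\pm Q<\tan\big(\frac{\pi}{2(n-1)}\big)P$. In both cases the condition is convex.

\begin{lemma}\label{uniqueness}
A cohomology class contains at most one sectorial solution of \eqref{Zeq}. In particular, solutions of \eqref{main} on a surface are unique in their class.
\end{lemma}

\begin{proof}
Let $Z_0,Z_1$ be two such solutions. Write $Z_1-Z_0=\ddb u$ and $Z_s=(1-s)Z_0+sZ_1$. Then
\begin{equation*}
0=Z_1^n-Z_0^n=n\,\ddb u\wedge\Xi,\qquad \Xi=\int_0^1Z_s^{n-1}\,ds .
\end{equation*}
Each $Z_s$ is sectorial, so the products $\prod_{k\neq j}(1+\ii\mu_k)$ in \eqref{symbol} have positive real part. Hence $\Rea\Xi>0$, and $u$ is constant by \eqref{kernel}.
\end{proof}

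Fix a H\"older exponent $\sigma\in(0,1)$.

\begin{lemma}\label{openness}
Let $Z$ solve \eqref{Zeq}, with $\Rea Z>0$. There is a holomorphic map $\gamma\mapsto Z(\gamma)$, from a neighbourhood of $[Z]$ in $H^{1,1}(X,\C)$ to the space of $C^{0,\sigma}$ forms, such that $Z([Z])=Z$ and each $Z(\gamma)$ is a smooth solution of \eqref{Zeq} in the class $\gamma$, with positive real part.

If $Z=\omega_\kappa$, then $Z(\gamma)=\omega_\gamma$ for real $\gamma$. Moreover, for every K\"ahler class $\kappa$ and real class $\beta$,
\begin{equation}\label{derivative}
\frac{d}{ds}\Big|_{s=0}\omega_{\kappa+s\beta}=H_\kappa(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Choose a linear map $h$ assigning to each real $(1,1)$-class a smooth real representative, and extend it $\C$-linearly. Consider
\begin{equation*}
\Phi(\gamma,u)=\big(Z+h(\gamma-[Z])+\ddb u\big)^n-\gamma^n\,dV,
\end{equation*}
for $u\in C^{2,\sigma}(X,\C)$ with $\int_X u\,dV=0$. This is a holomorphic map into the $C^{0,\sigma}$ top-degree forms with zero integral. Its derivative in $u$ at $([Z],0)$ is $v\mapsto n\,\ddb v\wedge Z^{n-1}$.

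The number $c=[Z]^n$ is nonzero, since $Z^n$ vanishes nowhere. The last expression in \eqref{symbol} shows that $\Rea(c^{-1}Z^{n-1})>0$. So the derivative, divided by $c\,dV$, is a strongly elliptic operator. As an operator $C^{2,\sigma}\to C^{0,\sigma}$ it has index zero, and by \eqref{kernel} its kernel consists of the constants. It is therefore an isomorphism between the normalised spaces. The holomorphic implicit function theorem gives $Z(\gamma)$, which is smooth by elliptic regularity.

If $Z=\omega_\kappa$ and $\gamma$ is real, then $Z(\gamma)$ is real, by local uniqueness in the implicit function theorem. Being positive, it equals $\omega_\gamma$. Finally, differentiating the equation for $\omega_{\kappa+s\beta}$ shows that the left hand side of \eqref{derivative} has constant trace. It is closed and represents $\beta$, so it equals $H_\kappa(\beta)$.
\end{proof}

\section{The small radius limit}\label{SmallRadiusSec}

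Here we prove Proposition \ref{smallRadius}. The key step is a pointwise bound which uses only the first line of \eqref{system}.

\begin{lemma}\label{phaseBound}
Suppose that $\kappa$ is K\"ahler and that $C\beta-\kappa$ is K\"ahler for some $C>0$. If a complexified K\"ahler form $\ii\omega+B\in\ii t\kappa+\beta$, $t>0$, has constant phase $\Theta$, then $\Theta\leq nCt$. In particular it is sectorial when $nCt<\frac{\pi}{2(n-1)}$.
\end{lemma}

\begin{proof}
The real form $CtB-\omega$ represents the K\"ahler class $t(C\beta-\kappa)$. So it equals $\chi+\ddb v$, with $\chi$ a K\"ahler form. At a minimum point of $v$ we have $CtB>\omega$, that is, $\lambda_j>(Ct)^{-1}$ for all $j$. At this point $\Theta\leq n\arctan(Ct)\leq nCt$, and $\Theta$ is constant.

All the summands of $\Theta$ are positive, so $\arccot\lambda_j<nCt$ everywhere. If $nCt<\frac{\pi}{2(n-1)}$, it follows that $B>0$. The eigenvalues of $\omega$ with respect to $B$ are $\mu_j=\lambda_j^{-1}$, and $\arctan\mu_j=\arccot\lambda_j<\frac{\pi}{2(n-1)}$.
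\end{proof}

\begin{proof}[Proof of Proposition \ref{smallRadius}]
Let $Z(\gamma)$ be the family given by Lemma \ref{openness} at $\omega_{\beta_0}$. For $(\kappa,\beta)$ near $(\kappa_0,\beta_0)$ and small $t$, the form $Z(\beta+\ii t\kappa)$ is uniformly close to $\omega_{\beta_0}$, hence sectorial. By holomorphicity and \eqref{derivative},
\begin{equation}\label{expansion}
\Imm Z(\beta+\ii t\kappa)=tH_\beta(\kappa)+O(t^2)
\end{equation}
in $C^0$, uniformly in $(\kappa,\beta)$. Also, $H_\beta(\kappa)$ depends continuously on $(\kappa,\beta)$.

A single constant $C$ works in Lemma \ref{phaseBound} for all these classes. So, for small $t$, any solution of \eqref{main} in $\ii t\kappa+\beta$ is sectorial, and coincides with $Z(\beta+\ii t\kappa)$ by Lemma \ref{uniqueness}. Thus a solution exists if and only if $\Imm Z(\beta+\ii t\kappa)>0$. Both claims now follow from \eqref{expansion}.
\end{proof}

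We call the pair $(X,dV)$ \emph{monotone} if $H_\kappa(\beta)\geq0$ for all K\"ahler classes $\kappa,\beta$. The inequality is then strict, because $H_\kappa(\beta)=H_\kappa(\beta-\varepsilon\kappa)+\varepsilon\omega_\kappa$. Proposition \ref{smallRadius} (ii) gives the following.

\begin{cor}\label{CorMonotone}
If $(X,dV)$ is not monotone, there is a nonempty open set of complexified K\"ahler classes containing no solution of \eqref{main}.
\end{cor}

\section{Nef classes}\label{NefSec}

We now examine monotonicity at the boundary of the K\"ahler cone, and prove Theorem \ref{ThmA}.

Recall that a class is nef if it lies in the closure of the K\"ahler cone. If $(X,dV)$ is monotone then, by continuity, $H_\kappa(\alpha)\geq0$ for $\kappa$ K\"ahler and $\alpha$ nef. Integrating \eqref{derivative} along segments, we obtain for such classes
\begin{equation}\label{monotone}
\omega_{a\alpha+b\kappa}\leq\omega_{a'\alpha+b'\kappa}\qquad\text{whenever }0\leq a\leq a',\ 0<b\leq b'.
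\end{equation}

If $\theta$ is a closed real $(1,1)$-form of constant rank $q$, its kernel is integrable and invariant under the complex structure. So it defines a smooth foliation $\F$ whose leaves are complex submanifolds of dimension $p=n-q$. The foliation need not be holomorphic.

If $\theta'$ is another such form with the same kernel, then $\theta'^q=f\theta^q$ for a function $f$. Since $df\wedge\theta^q=0$, \emph{the function $f$ is constant along the leaves}.

\begin{definition}
Let $\omega$ be a K\"ahler form. A smooth closed real $(1,1)$-form $\theta\geq 0$ is \emph{adapted to $\omega$} if it has constant rank $q$, with $0<q<n$, and the function
\begin{equation*}
\frac{\theta^q\wedge\omega^{n-q}}{\omega^n}
\end{equation*}
is constant along the leaves of $\ker\theta$.
\end{definition}

\begin{prop}\label{adapted}
Let $\kappa$ be K\"ahler and let $\alpha\neq0$ be nef but not K\"ahler. If \eqref{monotone} holds for this pair of classes, then $\alpha$ contains a form adapted to $\omega_\kappa$.
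\end{prop}

\begin{proof}
Write $\omega=\omega_\kappa$, and note that $\omega_{t\kappa}=t\omega$. By \eqref{monotone}, the forms
\begin{equation*}
\theta_t=\omega_{\alpha+t\kappa}-t\omega\in\alpha,\qquad 0<t\leq1,
\end{equation*}
satisfy $0\leq\theta_t\leq\omega_{\alpha+\kappa}$.

Let $q\leq n$ be the largest integer with $\alpha^q\cdot\kappa^{n-q}\neq0$. We have $q\geq1$, since $\theta_t$ is semipositive and not identically zero. If $q<n$, the nonnegative form $\theta_t^{q+1}\wedge\omega^{n-q-1}$ has zero integral. So in all cases $\theta_t$ has rank at most $q$ at every point.

Let $a_1(t),\dots,a_q(t)$ be the $q$ largest eigenvalues of $\theta_t$ with respect to $\omega$. They are bounded, uniformly in $t$. The equations for $\omega_{\alpha+t\kappa}$ and $\omega$ give
\begin{equation*}
t^{n-q}\prod_{j=1}^q\big(t+a_j(t)\big)=\frac{(\alpha+t\kappa)^n}{\kappa^n}
=t^{n-q}\left(\binom nq\frac{\alpha^q\cdot\kappa^{n-q}}{\kappa^n}+O(t)\right).
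\end{equation*}
Hence, uniformly on $X$,
\begin{equation}\label{density}
f_t:=\frac{\theta_t^q\wedge\omega^{n-q}}{\omega^n}=\binom nq^{-1}\prod_{j=1}^qa_j(t)\longrightarrow\frac{\alpha^q\cdot\kappa^{n-q}}{\kappa^n}>0\qquad\text{as }t\to0 .
\end{equation}
So there is $s>0$ such that $\theta_t$ has rank exactly $q$ everywhere, for all $t\leq s$. As $\alpha$ is not K\"ahler, $q<n$.

For $t\leq s$, another use of \eqref{monotone} gives
\begin{equation*}
\omega_{\alpha+t\kappa}\geq\omega_{(t/s)\alpha+t\kappa}=\frac ts\,\omega_{\alpha+s\kappa},
\end{equation*}
that is, $\theta_t\geq(t/s)\theta_s$. The ranks agree, so the kernels agree. Therefore $f_s/f_t$ is constant along the leaves. Letting $t\to0$ and using \eqref{density}, we see that $f_s$ is constant along the leaves. So $\theta_s$ is adapted to $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If $h^{1,1}(X)=1$, a complexified K\"ahler class has the form $(\ii+b)\kappa$ with $b$ real, and $(\ii+b)\omega_\kappa$ is a solution.

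Suppose instead that $h^{1,1}(X)\geq2$, and that \eqref{main} is always solvable. The K\"ahler cone is an open convex cone containing no line, so its boundary contains a class $\alpha\neq0$. By Corollary \ref{CorMonotone}, $(X,dV)$ is monotone for every $dV$. Taking $dV$ proportional to $\omega^n$, Proposition \ref{adapted} shows that \emph{every} K\"ahler form $\omega$ has an adapted form in $\alpha$.

Fix one of these adapted forms, $\theta$, of rank $q$. Then $\alpha^{q+1}=0$, so every smooth semipositive form in a multiple of $\alpha$ has rank at most $q$. Let $\theta'\in\alpha$ be another of the adapted forms. By symmetry it also has rank $q$. Since $\theta+\theta'$ has rank at most $q$, the two forms have the same kernel $\F$. Hence $\theta'^q/\theta^q$ is constant along the leaves. It follows that the single form $\theta$ is adapted to every K\"ahler form.

Fix a K\"ahler form $\omega$ and two distinct points $x,y$ on the same leaf. Choose a holomorphic function $w$ near $x$, with $w(x)=0$, $dw_x\neq0$ and $dw_x|_{\F_x}=0$. Let $\rho$ be a cutoff function equal to $1$ near $x$ and vanishing near $y$. For small $\varepsilon>0$, the form $\omega'=\omega+\varepsilon\,\ddb(\rho|w|^2)$ is K\"ahler and equals $\omega$ at $y$. At $x$ we have $\omega'=\omega+\varepsilon\,\ii\,dw\wedge d\bar w$, so
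\begin{equation*}
\theta^q\wedge\omega'^{\,n-q}=\theta^q\wedge\omega^{n-q},\qquad\omega'^{\,n}>\omega^n .
\end{equation*}
Thus $\theta$ cannot be adapted to both $\omega$ and $\omega'$, a contradiction.
\end{proof}

\section{Ricci-flat manifolds}\label{RigiditySec}

The aim of this Section is the following rigidity statement, from which we deduce Theorem \ref{ThmB} and Corollary \ref{CorEigen}.

\begin{thm}\label{rigidity}
Let $(Y,\omega)$ be a compact, simply connected, Ricci-flat K\"ahler manifold. If $\theta$ is adapted to $\omega$, then $\F=\ker\theta$ is a parallel subbundle of $TY$.
\end{thm}

We show in turn that $\F$ is holomorphic, that its leaves are compact, and that it is the kernel of a holomorphic form. Let $n=\dim Y$, let $q$ be the rank of $\theta$, and put $p=n-q$. The canonical bundle of $Y$ is trivialised by a parallel holomorphic form $\Omega$, and $\omega^n$ is a constant multiple of $\Omega\wedge\bar\Omega$.

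\subsection{Holomorphicity}

The failure of a foliation of this kind to be holomorphic is measured by a curvature along the leaves; see Burns \cite{Burns}. We use this idea together with Yau's Liouville theorem \cite{Yau75}: a bounded harmonic function on a complete connected manifold with $\Ric\geq0$ is constant.

\begin{lemma}\label{holomorphic}
The foliation $\F$ is holomorphic, and $\theta$ induces a K\"ahler metric on its local leaf spaces.
\end{lemma}

\begin{proof}
Let $L$ be the universal cover of a leaf. It is complete for the metric $\omega_L$ induced by $\omega$.

Lie derivative along vector fields tangent to $\F$ defines the Bott connection on the real conormal bundle of $\F$. This connection is flat along the leaves. So it identifies the complexified conormal bundle over $L$ with a product $L\times V$, where $\dim_{\C}V=2q$. Since $\theta$ is closed with kernel $\F$, its inverse gives a constant symplectic form $\theta^{-1}$ on $V$. We obtain a constant Hermitian form
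\begin{equation*}
h(a,b)=\pm\ii\,\theta^{-1}(a,\bar b)
\end{equation*}
of signature $(q,q)$. We choose the sign so that $h$ is positive on the subbundle $N^*\subset L\times V$ of $(1,0)$-covectors, where it is the metric dual to $\theta$.

\emph{The subbundle $N^*$ is holomorphic in $L\times V$.} Indeed, let $w_1,\dots,w_q$ be local holomorphic defining functions for a piece of the leaf. Let $\xi$ be a local vector field of type $(0,1)$, everywhere tangent to $\F$. Then $\mathcal L_\xi\,dw_j=d(\xi w_j)=0$. So the usual holomorphic frame $dw_1,\dots,dw_q$ of $N^*$ consists of holomorphic maps to $V$.

Choose an $h$-orthonormal basis $a_1,\dots,a_q$ of $N^*$ at a base point. The conjugates $\bar a_j$ span its orthogonal complement, on which $h$ is negative definite. Every fibre of $N^*$ is a positive subspace, hence a graph over the span of the $a_j$. So $N^*$ has a global holomorphic frame
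\begin{equation*}
b_j=a_j+\sum_kA_{jk}\bar a_k,
\end{equation*}
where the matrix $A$ is holomorphic on $L$ and vanishes at the base point. The Gram matrix of this frame is $I-AA^*$. It is positive definite, so $A$ is bounded.

Along $L$, write $\Omega=\phi\wedge b_1\wedge\dots\wedge b_q$, where $\phi$ is a nowhere vanishing holomorphic $p$-form on $L$. As $\theta$ is adapted, $\Omega\wedge\bar\Omega$ is a constant multiple of $\theta^q\wedge\omega_L^p$ along $L$. This says that $|\phi|^2_{\omega_L}\det(I-AA^*)$ is constant. Therefore
\begin{equation*}
\Ric(\omega_L)=\ddb\log|\phi|^2_{\omega_L}=-\ddb\log\det(I-AA^*)\geq0 .
\end{equation*}
Here we used that $-\log\det(I-AA^*)$, the standard K\"ahler potential of the matrix ball, is plurisubharmonic. By Yau's Liouville theorem, the entries of $A$ are constant, so $A=0$.

Thus the complex structure on the normal bundle is parallel for the Bott connection. It descends to an almost complex structure on each local leaf space $D$, for which the quotient map has complex linear differential. The Nijenhuis tensor of $D$ is the image of that of $Y$, so it vanishes. The quotient map is then a holomorphic submersion, and $\theta$ descends to a K\"ahler form on $D$.
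\end{proof}

\subsection{Compactness of the leaves}

By Lemma \ref{holomorphic}, $\F$ is a Riemannian foliation. Its transverse volume form is a multiple of $\theta^q$, which is not exact because $\int_Y\theta^q\wedge\omega^p>0$.

Recall that a form is \emph{basic} if it is locally pulled back from the leaf space, and write $H_b^*$ for the cohomology of basic forms. We need three known results on foliations of compact connected manifolds.

\begin{enumerate}
\item[(F1)] A transversally oriented Riemannian foliation of codimension $m$ lifts to a transversally parallelisable foliation on its $SO(m)$-bundle of transverse frames. The transverse Levi-Civita connection form is basic, and the lifted leaves are the holonomy covers of the original ones \cite{Molino}.
\item[(F2)] For a transversally parallelisable foliation, the leaf closures are the fibres of a locally trivial fibration. If the leaves have codimension $k$ in a fibre $S$, there is a homomorphism with dense image from $\pi_1(S)$ to a connected, simply connected Lie group of dimension $k$ \cite{Molino}, \cite[Chapter 4]{MM}.
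\item[(F3)] For a transversally oriented Riemannian foliation of codimension $m$ with $H_b^m\neq0$, we have $H^m_b\cong\R$, and the wedge products $H_b^j\times H_b^{m-j}\to H_b^m$ are nondegenerate \cite{EH}.
\end{enumerate}

The next proof combines an observation of Ghys \cite{Ghys} on simply connected manifolds with a transgression argument in the spirit of Blanchard \cite{Blanchard}.

\begin{lemma}\label{compactLeaves}
Let $\F$ be a Riemannian foliation on a compact, simply connected manifold $M$. If its transverse volume form $\nu$ is not exact on $M$, then all leaves are compact with finite holonomy.
\end{lemma}

\begin{proof}
Replacing $M$ by $M\times S^2$, with leaves $L\times\{\text{point}\}$, we may assume that the codimension is at least $3$. The oriented transverse frame bundle then has finite fundamental group. Let $\pi\colon\hat M\to M$ be given by its universal cover. So $\hat M$ is compact and simply connected, and by (F1) it carries a transversally parallelisable foliation $\hat\F$. It is enough to prove that the leaves of $\hat\F$ are compact.

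A transverse volume form $\hat\nu$ for $\hat\F$ is the product of $\pi^*\nu$ with all the independent components of the connection form. Choose a closed form $\chi$ on $M$ with $\int_M\nu\wedge\chi\neq0$. Integration along the fibres of $\pi$ shows that $\int_{\hat M}\hat\nu\wedge\pi^*\chi\neq0$, so $\hat\nu$ is not exact. By (F3), every nonzero basic class has a product with another basic class equal to $[\hat\nu]$. Hence
\begin{equation}\label{injective}
H_b^*(\hat\F)\longrightarrow H^*(\hat M,\R)\quad\text{is injective}.
\end{equation}

Let $f\colon\hat M\to W$ be the fibration in (F2). Let $S$ be a fibre, in which the leaves are dense and have codimension $k$. The base $W$ is simply connected, and $\pi_1(S)$ is a quotient of $\pi_2(W)$, hence abelian. So the Lie group in (F2) is $\R^k$. If $k>0$, a finitely generated dense subgroup of $\R^k$ has rank greater than $k$, and so $b_1(S)>k$.

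On the other hand, transgression gives an isomorphism
\begin{equation*}
H^1(S,\R)\cong\ker\big(H^2(W,\R)\to H^2(\hat M,\R)\big).
\end{equation*}
Let $e$ be a closed $2$-form on $W$ with class in this kernel. The form $f^*e$ is basic and exact. By \eqref{injective}, $f^*e=d\zeta$ for a basic $1$-form $\zeta$. Then $\zeta|_S$ is closed, and its class transgresses to $[e]$. So every class in $H^1(S,\R)$ has a basic representative.

Since the leaves are dense in $S$, a basic $1$-form on $S$ is determined by its value at one point. This value lies in a $k$-dimensional space, so $b_1(S)\leq k$. We conclude that $k=0$, and the leaves of $\hat\F$ are the fibres of $f$.
\end{proof}

\subsection{Periods}

The last step is a period argument. For holomorphic submersions from Calabi-Yau manifolds, a related rigidity theorem was proved by Tosatti and Zhang \cite{TosattiZhang}.

\begin{proof}[Proof of Theorem \ref{rigidity}]
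By Lemmas \ref{holomorphic} and \ref{compactLeaves}, $\F$ is a holomorphic Riemannian foliation whose leaves are compact with finite holonomy. For $x\in Y$, let $L_x$ be the holonomy cover of the leaf through $x$, based at $x$. It is a compact complex manifold of dimension $p$.

By the local Reeb stability theorem \cite[Chapter 2]{MM}, every leaf has a saturated neighbourhood $U$ with a finite cover $\tilde U$ and a proper submersion $f\colon\tilde U\to D$ onto a small transversal ball. The fibre of $f$ through a lift of $x\in U$ is $L_x$. In our case $f$ is holomorphic. In particular the spaces $H_p(L_x,\R)$ form a local system on $Y$. It is trivial, because $Y$ is simply connected.

Let $N$ be the holomorphic normal bundle of $\F$. A vector $v\in\Lambda^qN_x$ extends along $L_x$ by holonomy, and contracting it with $\Omega$ gives a holomorphic $p$-form $\iota_v\Omega$ on $L_x$. For a flat section $\Gamma$ of the local system, define a section $\tau_\Gamma$ of $\Lambda^qN^*\subset\Omega^q_Y$ by
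\begin{equation*}
\tau_\Gamma(x)(v)=\int_{\Gamma(x)}\iota_v\Omega .
\end{equation*}
Let $u_1,\dots,u_q$ be holomorphic coordinates on $D$. Locally, $\tau_\Gamma=\Pi(u)\,du_1\wedge\dots\wedge du_q$, where $\Pi$ is a period of the relative holomorphic volume form $\Omega/(du_1\wedge\dots\wedge du_q)$ on the fibres of $f$. Such periods are holomorphic, so $\tau_\Gamma$ is a holomorphic $q$-form on $Y$.

For $v\neq0$, the form $\iota_v\Omega$ is a nonzero holomorphic form of top degree on the compact manifold $L_x$. Its product with its conjugate has nonzero integral, so it is not exact. Thus $\tau_\Gamma\not\equiv0$ for a suitable $\Gamma$. By Bochner's theorem, holomorphic forms on a compact Ricci-flat K\"ahler manifold are parallel. So $\tau_\Gamma$ vanishes nowhere, and its kernel $\F$ is parallel.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB} and Corollary \ref{CorEigen}}

Let $(X,\omega)$ be compact, K\"ahler and Ricci-flat. By the Beauville-Bogomolov theorem \cite{Beauville}, there is a finite unramified Galois cover
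\begin{equation*}
\tilde X=T\times Y_1\times\dots\times Y_r\longrightarrow X,
\end{equation*}
where $T$ is a complex torus and the $Y_i$ are simply connected with irreducible holonomy.

Since $b_1(Y_i)=0$, every $(1,1)$-class on $\tilde X$ is a sum of classes from the factors. It is K\"ahler if and only if each summand is. By uniqueness, every Ricci-flat K\"ahler metric on $\tilde X$ is a product. So the lifts of $\omega$ and of a harmonic real $(1,1)$-form $\eta$ split as
\begin{equation*}
\omega=\omega_T+\sum_i\omega_i,\qquad\eta=\eta_T+\sum_i\eta_i ,
\end{equation*}
with $\eta_i$ harmonic on $Y_i$ and $\eta_T$ parallel on $T$. Put
\begin{equation*}
I=\{i:\eta_i\text{ is not a constant multiple of }\omega_i\}.
\end{equation*}
If $I$ is empty, $\eta$ is parallel. By Theorem \ref{rigidity} and irreducibility, \emph{no factor $Y_i$ carries a form adapted to $\omega_i$}.

\begin{proof}[Proof of Corollary \ref{CorEigen}]
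A closed real $(1,1)$-form $\eta$ with constant eigenvalues has constant trace, so it is harmonic. The eigenvalues of $\eta_i$ are continuous and take finitely many values, so they are constant. Suppose $i\in I$, and let $\lambda$ be the least eigenvalue of $\eta_i$. Then $\eta_i-\lambda\omega_i$ is adapted to $\omega_i$, which is impossible. So $\eta$ is parallel.

For the second claim, suppose all harmonic real $(1,1)$-forms have harmonic top power. For such a form $\eta$, the function $(\eta+t\omega)^n/\omega^n$ is constant on $X$ for every $t$. So $\eta$ has constant eigenvalues and is parallel. By Schur's lemma it is a multiple of $\omega$, which gives $h^{1,1}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Suppose 4 holds for one Ricci-flat metric $\omega$. Every $\gamma\in H^{1,1}(X,\C)$ then has a parallel representative $h(\gamma)$, which solves \eqref{Zeq}. Let $\kappa$ be K\"ahler. The volume does not vanish on the segment from $[\omega]$ to $\kappa$, so the constant eigenvalues of the parallel representatives stay positive along it. Hence $h(\kappa)=\omega_\kappa$, and $h(\ii\kappa+\beta)$ solves \eqref{main}. This gives 1 and 3.

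Condition 3 implies 2 by \eqref{derivative}, and 1 implies 2 by Corollary \ref{CorMonotone}.

It remains to show that 2 implies 4 for every Ricci-flat metric $\omega=\omega_\kappa$. Let $\eta$ be a harmonic real $(1,1)$-form, and suppose that $I\neq\emptyset$. By uniqueness of the de Rham decomposition, the deck group permutes the subbundles $TY_i$. It fixes $\omega$ and $\eta$, so it preserves $I$. Therefore the closed forms
\begin{equation*}
\omega_T+\sum_{i\notin I}\omega_i+\sum_{i\in I}(\eta_i+s\,\omega_i),\qquad s\in\R,
\end{equation*}
descend to $X$. Denote their classes by $\alpha(s)$.

An invariant class is K\"ahler on $\tilde X$ if and only if it is K\"ahler on $X$, by averaging. So $\alpha(s)$ is K\"ahler exactly when $[\eta_i+s\omega_i]$ is K\"ahler for all $i\in I$. This holds for large $s$ and fails for very negative $s$. Let $s_0$ be the infimum of the values for which it holds, and put $\alpha=\alpha(s_0)$. Then $\alpha$ is nef, and for some $i\in I$ its component $\alpha_i=[\eta_i+s_0\omega_i]$ is nef but not K\"ahler. Moreover $\alpha_i\neq0$, since $\eta_i+s_0\omega_i$ is a nonzero harmonic form.

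By 2, the inequalities \eqref{monotone} hold for $(\alpha,\kappa)$. The lift of $\omega_{a\alpha+b\kappa}$ is a product metric, whose factor on $Y_i$ is the Ricci-flat metric in the class $a\alpha_i+b[\omega_i]$. So \eqref{monotone} holds on $Y_i$ for the pair $(\alpha_i,[\omega_i])$. Proposition \ref{adapted} now gives a form adapted to $\omega_i$, a contradiction. This proves 4.

The claim on an open set of classes follows from Corollary \ref{CorMonotone}. For holonomy $SU(n)$ or $Sp(n/2)$, Schur's lemma shows that 4 is equivalent to $h^{1,1}(X)=1$.
\end{proof}

\section{K3 surfaces}\label{K3Sec}

We finish with the proof of Theorem \ref{ThmK3}. On a surface, uniqueness allows us to treat the solution as a single holomorphic function of its class, and to apply the Schwarz lemma.

The facts on K3 surfaces used below can be found in \cite[Chapter VIII]{BHPV}. If $\delta$ is an integral $(1,1)$-class with $\delta^2=-2$, then $\delta$ or $-\delta$ is effective, by Riemann-Roch. If $X$ has no $(-2)$-curves, there is no such class, and the K\"ahler cone is a connected component of the set of real $(1,1)$-classes with positive square.

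\begin{lemma}\label{schwarz}
Let $X$ be a K3 surface without $(-2)$-curves, and let $0<y<\pi/2$. Suppose that \eqref{main} is solvable in all complexified K\"ahler classes $\ii\kappa'+\beta'$ with $\kappa'\cdot\beta'=0$ and $-\beta'^2<\tan^2(y)\,\kappa'^2$. Then, for $\kappa$ K\"ahler and $\beta\in H^{1,1}(X,\R)$ with $\kappa^2=-\beta^2=1$ and $\kappa\cdot\beta=0$, we have
\begin{equation*}
\pm H_\kappa(\beta)\leq\frac{\pi}{2y}\,\omega_\kappa .
\end{equation*}
\end{lemma}

\begin{proof}
For $s=s_1+\ii s_2$ in the strip $|s_2|<y$, consider the class
\begin{align*}
\gamma(s)&=\cosh(s)\,\kappa+\sinh(s)\,\beta\\
&=\cos(s_2)\big(\cosh(s_1)\kappa+\sinh(s_1)\beta\big)+\ii\sin(s_2)\big(\sinh(s_1)\kappa+\cosh(s_1)\beta\big).
\end{align*}
Its real part is K\"ahler and orthogonal to its imaginary part. Their squares are $\cos^2(s_2)$ and $-\sin^2(s_2)$. By assumption, $\gamma(s)$ contains a solution $Z_s$ of \eqref{Zeq} with positive real part. It is unique by Lemma \ref{uniqueness}, and therefore holomorphic in $s$ by Lemma \ref{openness}. At $s=0$ it equals $\omega_\kappa$, with derivative $H_\kappa(\beta)$.

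Fix a nonzero tangent vector $v$ of type $(1,0)$. The holomorphic function
\begin{equation*}
g(s)=\frac{Z_s(v,\bar v)}{\omega_\kappa(v,\bar v)}
\end{equation*}
has positive real part, and $g(0)=1$. So $\log g$ maps the strip of half-width $y$ into the strip of half-width $\pi/2$, fixing the origin. The Schwarz lemma gives $|g'(0)|\leq\pi/(2y)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmK3}]
Suppose that all the classes in question are solvable. Choose $\delta\in H^2(X,\Z)$ with $\delta^2=-2$ such that $a=|\delta\cdot[\Omega]|$ satisfies
\begin{equation}\label{choice}
\frac\pi2\,\frac{a}{\sqrt{a^2+2}}<y .
\end{equation}
We have $a>0$, as $\delta$ is not of type $(1,1)$. After multiplying $\Omega$ by a unit complex number, we may assume $\delta\cdot[\Omega]=a$. The classes $[\Rea\Omega]$, $[\Imm\Omega]$ are orthonormal, so
\begin{equation*}
\delta=a[\Rea\Omega]+\sqrt{a^2+2}\;\beta,\qquad\beta\in H^{1,1}(X,\R),\quad\beta^2=-1 .
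\end{equation*}
The orthogonal complement of $\beta$ in $H^{1,1}(X,\R)$ has signature $(1,18)$. So it contains a K\"ahler class $\kappa$ with $\kappa^2=1$.

The forms $\omega_\kappa,\Rea\Omega,\Imm\Omega$ are a hyperk\"ahler triple. Consider the complex structure with K\"ahler form $\Rea\Omega$. For this structure $\delta$ is of type $(1,1)$, being orthogonal to $\kappa$ and $[\Imm\Omega]$, and it has degree $a>0$. So it is represented by an effective divisor $C$, of area $a$ counted with multiplicities.

The form $H_\kappa(\beta)$ is primitive, so its eigenvalues with respect to $\omega_\kappa$ are $\pm\lambda$ for a function $\lambda\geq0$. Its value on any orthonormal pair of real tangent vectors is at most $\lambda$ in absolute value. By Lemma \ref{schwarz}, $\lambda\leq\pi/(2y)$. Therefore
\begin{equation*}
\sqrt{a^2+2}=|\beta\cdot\delta|=\left|\int_CH_\kappa(\beta)\right|\leq\frac{\pi}{2y}\,a,
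\end{equation*}
contradicting \eqref{choice}.

For the last statement, fix $\varepsilon>0$. The set of normalised periods with $|\delta\cdot[\Omega]|<\varepsilon$ for some $\delta$ of square $-2$ is open. It is also dense, because it contains the periods of marked Kummer surfaces. Intersecting over $\varepsilon=1/j$, $j\geq 1$, gives a residual set of periods. The periods of Picard number zero also form a residual set. A K3 surface whose period lies in both sets has no curves and satisfies $a(X)=0$.
\end{proof}

\begin{rmk}\label{rotation}
Let $\kappa$ be K\"ahler and $\kappa\cdot\beta=0$. Suppose that $Z\in\kappa+\ii\beta$ solves \eqref{Zeq}, and that at each point some complex multiple of $Z$ has positive real part. In a suitable coframe, $Z$ is diagonal with entries $r_je^{\ii b_j}$, where $r_j>0$ and $|b_1-b_2|<\pi$. Since $[Z]^2=\kappa^2-\beta^2>0$, we have $b_1+b_2\in2\pi\Z$. So $\Rea Z$ is definite at every point. It represents a K\"ahler class and $X$ is connected, so it is positive. Hence the classes in Theorem \ref{ThmK3} contain no solution of the relaxed problem either.
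\end{rmk}

\end{document}
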